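\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\sH{{\cal H}}
\def\sK{{\cal K}}
\def\eps{\varepsilon}
\def\1{{\bf 1}}
\def\diam{{\rm diam}\,}
\def\dist{{\rm dist}}

\begin{document}

\title{\Large\bf Boundary Harnack principle for $\Delta+\Delta^{\alpha/2}$ in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\ge1$ and $\alpha\in(0,2)$. We determine all open sets $D\subset\R^d$ in which $\Delta+a^\alpha\Delta^{\alpha/2}$, $a>0$, satisfies the scale invariant boundary Harnack principle (BHP). It holds if and only if nonnegative classical harmonic functions that vanish on a piece of $\partial D$ decay there like the mean exit time of Brownian motion. Its validity therefore depends neither on $\alpha$ nor on $a$. When it holds, it is uniform in $a\in[0,\infty)$ and the boundary decay rate is the Brownian one. For connected $D$ the criterion amounts to the classical BHP together with a power lower bound, of exponent less than one, on the Brownian survival probability. For a bounded Lipschitz domain it says that harmonic measure has Assouad dimension less than $d$. We also find the best order of the BHP constant that is valid in every open set.
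\end{abstract}

\section{Introduction}

Markov processes that move both by diffusion and by jumps occur in many parts of probability, and their generators are much studied in PDE under the name of mixed local and nonlocal operators. The model case is $\Delta+a^\alpha\Delta^{\alpha/2}$. The Laplacian dominates at small scales, so one might expect the boundary behavior of harmonic functions to be classical. This is not always so, because it may be far cheaper to jump out of a narrow part of a domain than to diffuse out of it.

The boundary Harnack principle (BHP) asserts that nonnegative harmonic functions vanishing on the same piece of the boundary decay at the same rate. For the Laplacian, its scale invariant form holds in Lipschitz domains \cite{An,Da,Wu}, in NTA domains \cite{JK} and in uniform domains \cite{Ai}. For $\Delta^{\alpha/2}$ it holds in Lipschitz domains \cite{Bo} and indeed in all open sets \cite{BKK1}.

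For the sum of the two operators, Chen, Kim, Song and Vondra\v{c}ek \cite[Theorem 1.4]{CKSV} proved a scale invariant BHP in $C^{1,1}$ open sets, with linear decay rate and uniformly in $a\in[0,M]$. It was extended to other subordinate Brownian motions in \cite{KSV}. Bogdan, Kumagai and Kwa\'snicki \cite{BKK2} proved a BHP in all open sets with a constant that depends on the radius. Chen and Wang \cite{CW1} showed that the scale invariant BHP is equivalent to a comparison between the Green function and the mean exit time of the jump process itself. They verified this comparison in Lipschitz domains with interior cones of angle greater than $\arccos(1/\sqrt d)$, and disproved it in circular cones of angle at most $\arccos(1/\sqrt d)$. See \cite{Wa} for the relation to heat kernel estimates and \cite{CW2} for work on metric measure spaces. Very recently, Liang and Zhang \cite{LZ} proved that in a Lipschitz epigraph of slope less than $1/\sqrt{d-1}$ positive solutions are comparable to a classical harmonic function, with a H\"older continuous quotient. Their Theorem 1.4 also gives a boundary expansion in any Lipschitz epigraph at points where this harmonic function grows subquadratically.

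The goal of this paper is to settle the question for every open set, by a criterion that involves Brownian motion only.

We now fix the notation. Let $W$ be Brownian motion in $\R^d$ with generator $\Delta$, and let $Y$ be an independent rotationally symmetric $\alpha$-stable process with generator $\Delta^{\alpha/2}$. For $a\ge0$ the process $X^a:=W+aY$ has generator $\Delta+a^\alpha\Delta^{\alpha/2}$ and L\'evy density $j^a(y)=a^\alpha{\cal A}(d,\alpha)|y|^{-d-\alpha}$. Put $\tau^a_U:=\inf\{t\ge0:X^a_t\notin U\}$ and $\tau_U:=\tau^0_U$. Throughout, $D$ is a nonempty open proper subset of $\R^d$, $\delta_D(x):=\dist(x,D^c)$ and $D(z,r):=D\cap B(z,r)$.

\begin{defn}\rm
We write $\sH^a(z,r)$ for the class of Borel functions $u:\R^d\to[0,\infty)$ such that $u=0$ on $\overline{B(z,r)}\setminus D$ and $u(x)=\E_x[u(X^a_{\tau^a_{D(z,r)}})]$ for $x\in D(z,r)$. We say that $X^a$ satisfies the (scale invariant) {\it BHP in $D$} if there are $C,R>0$ and $\kappa\in(0,1/2]$ such that for $Q\in\partial D$, $r\le R$ and $u,v\in\sH^a(Q,r)$,
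\begin{equation}\label{bhp}
u(x)v(y)\le C\,u(y)v(x)\qquad\hbox{for } x,y\in D(Q,\kappa r).
\end{equation}
\end{defn}

By \cite[Lemma 4.2]{CKSV}, a nonnegative function that is harmonic for $X^a$ in $D(Q,r)$ and vanishes continuously on $B(Q,r)\setminus D$ belongs to $\sH^a(Q,r')$ for all $r'<r$. Define
$$
s_r(x):=r^{-2}\,\E_x[\tau_D\wedge r^2].
$$
On $D(Q,r/2)$ the function $r^2s_r$ is comparable to the torsion function $\E_x\tau_{D(Q,r)}$; see Lemma \ref{L:exit}. Our criterion is the following condition on Brownian motion.

\medskip\noindent
{\bf (E)} There are $C,R>0$ and $\kappa\in(0,1/2]$ such that for $Q\in\partial D$, $r\le R$ and $h\in\sH^0(Q,r)$,
$$
h(x)s_r(y)\le C\,h(y)s_r(x)\qquad\hbox{for } x,y\in D(Q,\kappa r).
$$

The main result of the paper is the next theorem.

\begin{thm}\label{T:main}
For every open set $D$ and every $\alpha\in(0,2)$, the following are equivalent.
\begin{description}
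\item{\rm (i)} For some $a>0$, $X^a$ satisfies the BHP in $D$.
\item{\rm (ii)} For all $a\in[0,\infty)$, $X^a$ satisfies the BHP in $D$, with $C,R,\kappa$ independent of $a$.
\item{\rm (iii)} $D$ satisfies {\rm (E)}.
\end{description}
In this case, for every $M>0$ there are $C,R,\kappa>0$, depending only on $d,\alpha,M$ and the constants in {\rm (E)}, such that for $a\in[0,M]$, $Q\in\partial D$, $r\le R$ and $u\in\sH^a(Q,r)$,
\begin{equation}\label{rate}
u(x)s_r(y)\le C\,u(y)s_r(x)\qquad\hbox{for } x,y\in D(Q,\kappa r).
\end{equation}
\end{thm}

In a $C^{1,1}$ open set $s_r\asymp1\wedge(\delta_D/r)$, so \eqref{rate} is the estimate of \cite{CKSV}, up to the usual Harnack chain argument for enlarging $\kappa$ and $R$. For connected sets we can say exactly what the jumps add to the classical requirement.

\begin{thm}\label{T:conn}
Suppose that $D$ is connected or, more generally, that the diameters of its components are bounded below. Then {\rm (E)} holds if and only if $W$ satisfies the BHP in $D$ and there are $\beta<1$ and $c,t_0>0$ such that
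\begin{equation}\label{S}
\P_x(\tau_D>t_2)\ge c\,(t_1/t_2)^\beta\,\P_x(\tau_D>t_1)\qquad\hbox{for } x\in D,\ 0<t_1<t_2\le t_0.
\end{equation}
\end{thm}

When (E) fails, the constant in \eqref{bhp} must blow up as $r\to0$. The next theorem, a quantitative form of the result of \cite{BKK2} for this operator, shows how fast this can happen.

\begin{thm}\label{T:univ}
There is $C=C(d,\alpha)$ such that for every open set $D$, all $a,r>0$, $z\in\R^d$ and $u,v\in\sH^a(z,r)$,
$$
u(x)v(y)\le C\big(1+a^{-\alpha}r^{\alpha-2}\big)^2u(y)v(x)\qquad\hbox{for } x,y\in D(z,r/2).
$$
The order of the constant is attained for $D=\{x:x_d\ne0\}$.
\end{thm}

Now let $d\ge2$ and let $D$ be a Lipschitz open set, with uniform characteristics as in \cite[Section 4]{CKSV}. For $Q\in\partial D$ and small $r$, fix $A_r(Q)\in D(Q,r)$ with $\delta_D(A_r(Q))\ge cr$. Let $K$ be a large constant. We say that $({\rm G}_p)$ holds if there is $c>0$ such that
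$$
h(A_\rho(Q))\ge c\,(\rho/r)^p\,h(A_r(Q))\qquad\hbox{for } Q\in\partial D,\ \rho\le r \hbox{ small},\ h\in\sH^0(Q,Kr).
$$
By the classical BHP, this does not depend on $K$, and it is enough to test one positive $h$ for each $Q$ and $r$.

\begin{cor}\label{C:lip}
Let $D$ be a Lipschitz open set in $\R^d$, $d\ge2$.
\begin{description}
\item{\rm (i)} For $a>0$, $X^a$ satisfies the BHP in $D$ if and only if $({\rm G}_p)$ holds for some $p<2$.
\item{\rm (ii)} Suppose that $D$ is bounded and connected, and let $\mu$ be its classical harmonic measure with a fixed pole. The condition in {\rm (i)} holds if and only if $\mu$ has Assouad dimension less than $d$, that is, for some $\nu<d$ and $c>0$,
$$
\mu(B(Q,\rho))\ge c\,(\rho/r)^\nu\mu(B(Q,r))\qquad\hbox{for } Q\in\partial D,\ 0<\rho<r.
$$
\item{\rm (iii)} If \eqref{rate} holds with $\delta_D$ in place of $s_r$ for one $a\ge0$, then for every $M$ it holds in this form uniformly in $a\in[0,M]$. This is the case in $C^{1,{\rm Dini}}$ open sets.
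\end{description}
\end{cor}

The sufficiency of $({\rm G}_p)$ in (i), and the $C^{1,{\rm Dini}}$ statement, are for fixed $a$ essentially contained in \cite{LZ}. Beyond the circular cones of \cite{CW1,LZ}, the necessity is new to our knowledge, as are Theorems \ref{T:main} and \ref{T:conn}. Condition (E) itself was studied for Lipschitz domains, under cone or slope conditions, in \cite{AAC,AS}. We do not treat H\"older continuity of quotients, and our constants depend on $\alpha$.

\begin{remark}\rm
(a) Let $D$ be the product of $\R^{d-2}$ and a planar sector of opening $\theta$. Testing with $\varrho^{\pi/\theta}\sin(\pi\varphi/\theta)$ in polar coordinates shows that the best exponent in $({\rm G}_p)$ is $1\vee(\pi/\theta)$. So the BHP holds exactly when $\theta>\pi/2$, in every dimension. The cone condition of \cite{CW1} asks for $\theta>2\arccos(1/\sqrt d)$.

(b) The union of the balls $B(4^{-n}e_1,4^{-n}/10)$, $n\ge1$, satisfies (E) but not \eqref{S}. So the hypothesis on components in Theorem \ref{T:conn} cannot be dropped.
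\end{remark}

Let us describe the method. Since $D$ is arbitrary, no barriers, interior balls or Harnack chains are available. We realize $X^a$ as a subordinate Brownian motion. With probability $1-O(a^\alpha r^{2-\alpha})$ the subordinator creeps over the Brownian exit time from a set of diameter $r$, and then the two processes leave the set at the same point. This device comes from \cite{SV} and is used in \cite[Lemma 4.1]{CKSV}. For sufficiency, we absorb the error of the coupling into the gain from one long jump. For necessity, the coupling gives (E) only up to an additive error, and the main task is to remove it. We do this by an induction from small scales to large ones along a path in $D$, followed by a version of the box argument of Bass and Burdzy \cite{BB} (see also \cite{Ai,CW1}).

Section 2 contains estimates valid in all open sets and the proof of Theorem \ref{T:univ}. Section 3 concerns Brownian motion only and removes the additive error. The remaining results are proved in Section 4.

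The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We write $|A|$ for Lebesgue measure. By the strong Markov property, $\sH^a(z,r)\subset\sH^a(z',r')$ if $B(z',r')\subset B(z,r)$. Each $u\in\sH^a(z,r)$ is the increasing limit of the functions $\E_\cdot[(u\wedge n)(X^a_{\tau^a_{D(z,r)}})]\in\sH^a(z,r)$. In the proofs we therefore take all members of $\sH^a(z,r)$ to be bounded.

\section{Exit time and harmonic function estimates in open sets}

In this section $a\ge0$, and constants depend only on $d$ and $\alpha$. Put
$$
\eps=\eps(r):=a^\alpha r^{2-\alpha},\qquad \Phi(r):=\frac{r^2}{1+\eps},\qquad q:=\frac{\eps}{1+\eps}=a^\alpha r^{-\alpha}\Phi(r).
$$
The process $r^{-1}X^a_{r^2t}$ is a copy of $X^{a'}$ with $(a')^\alpha=\eps$, so we may normalize $r=1$ when convenient. Let $s^a_r(x):=\Phi(r)^{-1}\E_x[\tau^a_D\wedge\Phi(r)]$, so that $s^0_r=s_r$. We use without comment that
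$$
s^a_r\le s^a_{\lambda r}\le\lambda^{-2}s^a_r\quad\hbox{for } 0<\lambda\le1,\qquad\hbox{and}\qquad s^a_r\le 1.
$$
The transition density of $X^a$ at time $t$ is at most $C\min\{t^{-d/2},(a^\alpha t)^{-d/\alpha}\}$. Considering $\eps\le1$ and $\eps>1$ separately, we get for all $K>0$
\begin{equation}\label{dens}
p^a(K\Phi(r),x,y)\le C(K^{-d/2}+K^{-d/\alpha})r^{-d}.
\end{equation}

\begin{lemma}\label{L:exit}
Let $\sigma=\tau^a_{D(z,r)}$ and let $\zeta$ be a stopping time.
\begin{description}
\item{\rm (i)} $\P_x(\sigma>t)\le Ce^{-ct/\Phi(r)}$ for all $x$ and $t$.
\item{\rm (ii)} If $x\in B(z,r/2)$ and $\zeta\le\tau^a_{B(z,r)}$, then $\P_x(X^a_\zeta\notin B(z,r))\le C\,\E_x\zeta/\Phi(r)$.
\item{\rm (iii)} If $\P_x(\zeta\le\sigma)\le K\E_x[\zeta\wedge\sigma]/\Phi(r)$, then $\E_x\sigma\le(1+CK)\E_x[\zeta\wedge\sigma]$.
\item{\rm (iv)} $\E_x\sigma\le C\Phi(r)s^a_r(x)$ for all $x$, and $\E_x\sigma\ge c\,\Phi(r)s^a_r(x)$ for $x\in B(z,r/2)$.
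\end{description}
\end{lemma}

\pf By \eqref{dens}, $\sup_x\P_x(\sigma>K\Phi(r))\le1/2$ for large $K$, which gives (i). For (ii) we argue as in \cite{BKK1}. Apply Dynkin's formula to a smooth $\varphi\ge0$ that equals $0$ on $B(z,r/2)$ and $1$ off $B(z,r)$, with $|(\Delta+a^\alpha\Delta^{\alpha/2})\varphi|\le C/\Phi(r)$. Part (iii) follows from (i) and $\E_x\sigma\le\E_x[\zeta\wedge\sigma]+\P_x(\zeta<\sigma)\sup_y\E_y\sigma$. The upper bound in (iv) is (iii) with $\zeta=\Phi(r)$. The lower bound follows from (ii) and $\tau^a_D\wedge\Phi(r)\le\sigma+\Phi(r)\1_{\{X^a_\sigma\notin B(z,r)\}}$. \qed

The next lemma is a standard absorption argument.

\begin{lemma}\label{L:abs}
Let $f\ge0$ be bounded on $B(z,r)$ and let $N,A\ge0$. Suppose that for every $y\in B(z,r)$, with $\rho=(r-|y-z|)/2$,
$$
f(y)\le2^{-N-1}\sup_{B(y,\rho)}f+A(r/\rho)^N.
$$
Then $f\le2^{3N+1}A$ on $B(z,3r/4)$.
\end{lemma}

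\pf The number $\Theta:=\sup_yf(y)(1-|y-z|/r)^N$ is finite and satisfies $\Theta\le\Theta/2+2^NA$. \qed

For $u\ge0$ define
$$
J_{z,r}(u):=r^\alpha\int_{\R^d}\frac{u(y)\,dy}{(r+|y-z|)^{d+\alpha}}.
$$
Changing $r$ by a bounded factor, or $z$ by at most $r$, changes $J_{z,r}(u)$ by a bounded factor.

\begin{lemma}\label{L:harm}
Let $u\in\sH^a(z,r)$ and $J=J_{z,r}(u)$.
\begin{description}
\item{\rm (i)} $u\le CJ$ on $B(z,3r/4)$.
\item{\rm (ii)} If $z\in D$, then $u(z)\le Cs^a_r(z)\big(\sup_{B(z,r)}u+qJ\big)$.
\item{\rm (iii)} $u\ge c\,qJ\,s^a_r$ on $D(z,r/2)$.
\end{description}
\end{lemma}

\pf Take $z=0$ and $r=1$, and write $\sigma=\tau^a_{D(0,1)}$.

(i) Let $y\in D(0,1)$, $\rho=(1-|y|)/2$ and $\zeta=\tau^a_{B(y,\rho/2)}\wedge\eta\Phi(\rho)$, where $\eta\in(0,1)$. Since $u(X^a_\sigma)=0$ on $\{\sigma<\zeta\}$, we have $u(y)=\E_yu(X^a_{\zeta\wedge\sigma})\le\E_yu(X^a_\zeta)$. We split this expectation according to the position of $X^a_\zeta$. If $X^a_\zeta\in B(y,\rho/2)$, then $\zeta=\eta\Phi(\rho)$, and by \eqref{dens} this part is at most $C(\eta)\rho^{-d}J$. By Lemma \ref{L:exit}(ii), the part where $X^a_\zeta\in B(y,\rho)\setminus B(y,\rho/2)$ is at most $C\eta\sup_{B(y,\rho)}u$. By the L\'evy system formula, the rest is at most
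$$
C\Phi(\rho)a^\alpha\int_{|w-y|\ge\rho}\frac{u(w)\,dw}{|w-y|^{d+\alpha}}\le C\Phi(\rho)a^\alpha\rho^{-d-\alpha}J\le C\rho^{-d}J.
$$
Choose $\eta$ small and apply Lemma \ref{L:abs} with $N=d$.

(ii) Let $\zeta=\tau^a_{D(0,1/2)}$. By the L\'evy system formula,
$$
u(0)=\E_0u(X^a_\zeta)\le\P_0\big(X^a_\zeta\notin B(0,1/2)\big)\sup_{B(0,1)}u+Ca^\alpha J\,\E_0\zeta.
$$
Now use Lemma \ref{L:exit}(ii) and (iv).

(iii) We may assume $a>0$. Write $X^a$ as the independent sum of a L\'evy process and a compound Poisson process with L\'evy density $j_0(w)=a^\alpha{\cal A}(d,\alpha)(1+|w|)^{-d-\alpha}\le j^a(w)$. Let $\zeta$ be the first jump time of the latter. By the compensation formula, $\P_x(\zeta\le\sigma)=Ca^\alpha\E_x[\zeta\wedge\sigma]$ and
$$
u(x)\ge\E_x[u(X^a_\zeta);\zeta\le\sigma]=\E_x\int_0^{\zeta\wedge\sigma}\!\!\int u(X^a_t+w)j_0(w)\,dw\,dt\ge c\,a^\alpha J\,\E_x[\zeta\wedge\sigma].
$$
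Since $a^\alpha\le1/\Phi(1)$, Lemma \ref{L:exit}(iii) and (iv) finish the proof. \qed

From now on we realize $X^a$ as $W(T_t)$, where $T$ is a subordinator, independent of $W$, with Laplace exponent $\lambda+a^\alpha\lambda^{\alpha/2}$. It has drift $1$ and L\'evy measure $\Pi(d\ell)=c_\alpha a^\alpha\ell^{-1-\alpha/2}d\ell$. Let $S(t):=\inf\{t':T_{t'}\ge t\}$. By \cite[Chapter III, Proposition 2 and Theorem 5]{Be}, the potential measure of $T$ has the density $\psi(t)=\P(T_{S(t)}=t)\le1$, and
\begin{equation}\label{creep}
1-\psi(t)=\int_0^t\psi(t')\,\Pi\big((t-t',\infty)\big)\,dt'\le Ca^\alpha t^{1-\alpha/2}.
\end{equation}
For an open set $U$, the time $S(\tau_U)$ is a stopping time for the L\'evy process $(T,X^a)$ in the time-changed filtration, and $S(\tau_U)\le\tau^a_U$. On the event $\{T_{S(\tau_U)}=\tau_U\}$ we have $\tau^a_U=S(\tau_U)$ and $X^a_{\tau^a_U}=W_{\tau_U}$.

\begin{lemma}\label{L:coup}
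Let $\eps\le1$, $x\in U=D(z,r)$, and let $f\ge0$ be a bounded Borel function. Then
\begin{gather}
\E_xf(X^a_{\tau^a_U})\ge\E_x\big[f(W_{\tau_U})(1-Ca^\alpha\tau_U^{1-\alpha/2})\big],\label{coup1}\\
\big|\E_xf(X^a_{\tau^a_U})-\E_xf(W_{\tau_U})\big|\le C\eps\|f\|_\infty,\qquad|\E_x\tau^a_U-\E_x\tau_U|\le C\eps r^2.\label{coup2}
\end{gather}
Moreover, there is $\eps_0\in(0,1]$ such that $s_r\le Cs^a_r$ whenever $\eps\le\eps_0$.
\end{lemma}

\pf Let $S=S(\tau_U)$. Given $W$, the event $\{T_S=\tau_U\}$ has probability $\psi(\tau_U)$, so \eqref{creep} gives \eqref{coup1}. By Lemma \ref{L:exit}(i), $\P_x(T_S>\tau_U)\le Ca^\alpha\E_x\tau_U^{1-\alpha/2}\le C\eps$. This proves the first part of \eqref{coup2}. The second part holds because
$$
0\le\E_x\tau_U-\E_xS=\E_x\int_0^{\tau_U}(1-\psi)\,dt\le C\eps r^2,\qquad 0\le\E_x[\tau^a_U-S]\le Cr^2\,\P_x(T_S>\tau_U).
$$
For small $\eps$ we have $\psi\ge1/2$ on $[0,r^2]$. Then $\E_x\tau^a_U\ge\E_xS\ge\frac12\E_x[\tau_U\wedge r^2]\ge c\,\E_x\tau_U$ by Lemma \ref{L:exit}(iii). Take $z=x$ and use Lemma \ref{L:exit}(iv). \qed

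\noindent{\bf Proof of Theorem \ref{T:univ}.} Let $x\in D(z,r/2)$. Apply Lemma \ref{L:harm}(ii) in $B(x,r/4)$, and parts (i) and (iii) in $B(z,r)$. This gives
$$
c\,q\,J_{z,r}(u)s^a_r(x)\le u(x)\le C\,J_{z,r}(u)s^a_r(x),
$$
and the inequality follows with the constant $Cq^{-2}$.

Let $D=\{x_d\ne0\}$, and let $u(x)$ and $v(x)$ be the probabilities that $X^a$ leaves $D(0,r)$ into $\{x_d>0\}$ and into $\{x_d<0\}$. Put $x^\pm=\pm re_d/4$. For $a=0$ we have $u(x^+)=v(x^-)=c>0$ and $u(x^-)=v(x^+)=0$. By \eqref{coup2}, for small $\eps>0$ we get $u(x^+)v(x^-)\ge c\,\eps^{-2}u(x^-)v(x^+)>0$. \qed

\section{Estimates on Brownian harmonic measures}

Let $g\ge0$ be a nondecreasing function with $g(0+)=0$. We consider the following approximate form of (E), with constants $C_0,R>0$ and $\kappa\in(0,1/2]$.

\medskip\noindent
$({\bf E}_g)$ For $z\in\R^d$, $r\le R$ and $h\in\sH^0(z,r)$ with $h\le1$,
$$
h(x)s_r(y)\le C_0h(y)s_r(x)+g(r)\qquad\hbox{for } x,y\in D(z,\kappa r).
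$$

\begin{lemma}\label{L:centre}
Suppose that $({\rm E}_g)$ is known only for $z\in\partial D$. Then it holds for all $z$, with $\kappa/8$ in place of $\kappa$ and a larger $C_0$. It then holds, with the same constants, for each component of $D$.
\end{lemma}

\pf If $B(z,\kappa r/4)$ contains a point $Q\in\partial D$, use the hypothesis in $B(Q,r/2)$. Otherwise this ball either misses $D$ or lies in $D$. In the latter case use the Harnack inequality and the fact that $s_r\ge c$ on $B(z,\kappa r/8)$. Since $W$ is continuous, the class $\sH^0(z,r)$ of a component is contained in that of $D$, and the two functions $s_r$ agree on the component. \qed

In the rest of this section $D$ is {\it connected} and satisfies $({\rm E}_g)$ with $\kappa\le1/16$. Constants depend only on $d$, $C_0$ and $\kappa$, unless another dependence is shown. We call $r$ {\it small} if
\begin{equation}\label{small}
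r\le c_*(R_*\wedge\diam D).
\end{equation}
Here $c_*\in(0,1)$ is such a constant, and $R_*\in(0,R]$ may also depend on $R$ and $g$. Both will be decreased finitely many times. In particular, we may assume that $g(2r/\kappa)$ is below any given constant. All superharmonic functions are taken to be bounded and nonnegative.

Let $G_Uf(x):=\E_x\int_0^{\tau_U}f(W_t)\,dt$, and define
$$
\omega_{z,r}(x):=\P_x(W_{\tau_{D(z,r)}}\in D),\qquad m(z,r):=\sup_{D(z,\kappa r)}\omega_{z,r}.
$$
The function $\omega_{z,r}$ belongs to $\sH^0(z,r)$, equals $1$ on $D\setminus B(z,r)$, and is superharmonic in $D$. We have
\begin{equation}\label{om}
\omega_{z,r}\le Cs_r\ \hbox{ on } D(z,r/2),\qquad \omega_{z,2r}\le Cr^{-2}G_{D(z,2r)}\1_{B(z,r)^c}\ \hbox{ on } D(z,r).
\end{equation}
The first bound is Lemma \ref{L:exit}(ii) and (iv). The second is Dynkin's formula for a smooth function equal to $0$ on $B(z,r)$ and to $1$ off $B(z,2r)$. If $h\in\sH^0(z,r)$ and $\overline{B(y,\rho)}\subset B(z,r)$, then
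\begin{equation}\label{mv}
h\le\omega_{y,\rho}\sup_{B(y,\rho)}h\ \hbox{ on } D(y,\rho),\qquad h(y)\le\frac1{|B(y,\rho)|}\int_{B(y,\rho)}h.
\end{equation}
We also use the domination principle: if $v$ is superharmonic in $U$, $f\ge0$ and $G_Uf\le v$ on $\{f>0\}$, then $G_Uf\le v$ in $U$. In particular, if $F\subset U\subset B(z,3r)$, then
\begin{equation}\label{dom}
(\inf_Fv)\,G_U\1_F\le Cr^2v\quad\hbox{in } U.
\end{equation}

Our first aim is a lower bound for $m$. We start by showing that any such bound improves itself.

\begin{lemma}\label{L:self}
There is a constant $\eta_0\in(0,1)$ with the following property. Let $\eta>0$, $z\in D$, and let $r$ be small, depending on $\eta$. If $m(z,\rho)\ge\eta$ for $\rho=\kappa r,\,r,\,r/\kappa$, then $m(z,r)\ge\eta_0$.
\end{lemma}

\pf Let $\Sigma(\rho):=\sup_{D(z,\kappa\rho)}s_\rho$. By \eqref{om}, $m(z,\rho)\le C\Sigma(\rho)$. Let $\rho\in\{r,r/\kappa\}$ and $y\in D(z,\kappa^2\rho)$. By \eqref{mv}, $\omega_{z,\rho}(y)\le m(z,\kappa\rho)m(z,\rho)$. Hence $({\rm E}_g)$, applied to $\omega_{z,\rho}$, gives
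$$
m(z,\rho)s_\rho(y)\le C_0\,m(z,\kappa\rho)m(z,\rho)\Sigma(\rho)+g(\rho).
$$
Taking the supremum over $y$, we obtain $\kappa^2\Sigma(\kappa\rho)\le C_0m(z,\kappa\rho)\Sigma(\rho)+g(\rho)/\eta$. Since $\Sigma(\kappa\rho)\ge c\eta$, the last term can be absorbed when $r$ is small. So
$$
\Sigma(\kappa\rho)\le C\,m(z,\kappa\rho)\Sigma(\rho),
$$
with $C$ independent of $\eta$. For $\rho=r$, this and $m(z,\kappa r)\le C\Sigma(\kappa r)$ yield $\Sigma(r)\ge c$. For $\rho=r/\kappa$ it yields $\Sigma(r)\le Cm(z,r)$. \qed

If $m(z,r)\ge\eta_0$, then $({\rm E}_g)$ shows that
\begin{equation}\label{omlow}
C_0\,\omega_{z,r}\ge\eta_0s_r-g(r)\quad\hbox{on } D(z,\kappa r).
\end{equation}
For $t\in(0,1)$, call a Borel set $F$ {\it $t$-fat at $(z,r)$} if $F\subset D(z,\kappa r)$, $|F|\ge tr^d$ and $s_r\ge t$ on $F$.

\begin{lemma}\label{L:grow}
Let $r$ be small, depending on $t$, and suppose that $m(z,2r)\ge\eta_0$. If $F$ is $t$-fat at $(z,r)$ and $v$ is superharmonic in $D(z,2r)$, then
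$$
v\ge c(t)\,(\inf_Fv)\,\big(s_r-C(t)g(2r)\big)\quad\hbox{on } D(z,\kappa r).
$$
\end{lemma}

\pf The idea is to follow Brownian motion from $F$ to an annulus and back, using the symmetry of $G_U$. Let $U=D(z,2r)$, $A=U\setminus B(z,r)$ and $\inf_Fv=1$. By \eqref{omlow}, $\omega_{z,2r}\ge ct$ on $F$. By \eqref{om},
$$
\int_AG_U\1_F=\int_FG_U\1_A\ge c_1t^2r^{d+2}.
$$
Let $A':=\{y\in A:G_U\1_F(y)\ge c_2t^2r^2\}$, with $c_2$ so small that $A\setminus A'$ carries at most half of this lower bound. Then
\begin{equation}\label{back}
\int_FG_U\1_{A'}=\int_{A'}G_U\1_F\ge c_1t^2r^{d+2}/2.
\end{equation}
Put $h:=c_3r^{-2}G_U\1_{A'}$, with $c_3$ so small that $h\le1$. Then $h\in\sH^0(z,r)$. By \eqref{dom}, $v\ge ct^2$ on $A'$, and by \eqref{dom} again, $v\ge ct^2h$ in $U$. By \eqref{back}, $\sup_Fh\ge ct^2$. Hence $({\rm E}_g)$ gives $C_0h\ge ct^2s_r-g(r)$ on $D(z,\kappa r)$. \qed

Suppose that $m(z,r/4)\ge\eta_0$, and choose $y\in D(z,\kappa r/4)$ with $\omega_{z,r/4}(y)\ge\eta_0/2$. By \eqref{mv}, $\omega_{z,r/4}\ge\eta_0/4$ on a fraction at least $\eta_0/4$ of $B(y,\kappa r/4)$. By \eqref{om}, $s_r\ge c$ on that set. So there is a constant $\eta_1\in(0,1)$ such that the set
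$$
F(z,r):=\{y\in D(z,\kappa r/2):s_r(y)\ge\eta_1\}
$$
has measure at least $\eta_1r^d$. It is then $\eta_1$-fat at $(z',r)$ whenever $|z-z'|\le\kappa r/2$. Given $v$, we write
$$
I(z,r):=\inf_{F(z,r)}v.
$$
Under the hypotheses of Lemma \ref{L:grow}, and for $r$ small depending on $t$, we get
\begin{equation}\label{I}
I(z,r)\ge c(t)\inf_Fv.
\end{equation}

\begin{lemma}\label{L:nondeg}
We have $m(z,r)\ge\eta_0$ for all $z\in D$ and all small $r$.
\end{lemma}

\pf Every point of $D$ lies on a compact path $\Gamma\subset D$ of diameter at least $(R\wedge\diam D)/2$. Fix such a path and consider the statement
$$
H(\rho):\qquad m(z,r)\ge\eta_0\quad\hbox{for all } z\in\Gamma\hbox{ and } r\le\rho.
$$
It is true for $\rho<\dist(\Gamma,D^c)$, since then $m=1$. It suffices to show that $H(\rho)$ implies $H(2\rho)$ for small $\rho$, with a threshold of smallness that does not depend on $\Gamma$.

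Assume $H(\rho)$. Let $z\in\Gamma$, $r'\in[\rho,2\rho/\kappa]$ and $v=\omega_{z,r'}$. As $\rho$ is small, $\Gamma$ contains a subpath in $\overline{B(z,r'+\rho)}$ from $z$ to a point $z'$ with $|z'-z|=r'+\rho$. Take a shortest chain $z=z_0,\dots,z_n=z'$ of points of this subpath with $|z_i-z_{i+1}|\le\kappa\rho/4$. Nonconsecutive points of the chain are more than $\kappa\rho/4$ apart, so $n\le C$.

By $H(\rho)$, the set $F(z_{i+1},\rho/2)$ is $\eta_1$-fat at $(z_i,\rho/2)$, and \eqref{I} gives $I(z_i,\rho/2)\ge cI(z_{i+1},\rho/2)$. Also $I(z',\rho/2)=1$. Therefore $m(z,r')\ge I(z,\rho/2)\ge\eta$ for a constant $\eta\in(0,\eta_0]$. We have shown that $m(z,r')\ge\eta$ for all $z\in\Gamma$ and $r'\le2\rho/\kappa$. Lemma \ref{L:self}, used with this $\eta$, gives $H(2\rho)$. \qed

From now on \eqref{omlow}, \eqref{I} and Lemma \ref{L:grow} are available at all points of $D$ and all small radii. The next lemma produces an exponent strictly less than $2$.

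\begin{lemma}\label{L:exp}
There are constants $p\in[1,2)$ and $N>0$ such that for $z\in D$, $\rho\le r$ small and $v$ superharmonic in $D(z,2r)$,
$$
c\,(\rho/r)^pI(z,r)\le I(z,\rho)\le C(r/\rho)^NI(z,r).
$$
\end{lemma}

\pf For $\rho\le\rho'\le2\rho$ the set $F(z,\rho)$ is $2^{-d-2}\eta_1$-fat at $(z,\rho')$. So the upper bound follows by iterating \eqref{I}.

Let $r_k=2^{-k}r$ and $n\ge1$. On $F(z,r_n)$ we have $r_k^2s_{r_k}\ge r_n^2s_{r_n}\ge\eta_1r_n^2$ for $k\le n$. By Lemma \ref{L:exit}(iv), \eqref{om} and \eqref{omlow}, on this set
$$
r^2s_r\ge c\,G_{D(z,r)}1\ge c\sum_{k=0}^{n-1}G_{D(z,r_k)}\1_{B(z,r_{k+1})^c}\ge c\sum_{k=0}^{n-1}r_k^2\,\omega_{z,r_k}\ge c\,nr_n^2-Cr^2g(r).
$$
Lemma \ref{L:grow} with $F=F(z,r)$ now gives
$$
I(z,r_n)\ge\big(c_1n4^{-n}-C_1g(2r)\big)I(z,r),
$$
where $c_1$ and $C_1$ do not depend on $n$. Fix $n$ with $c_1n\ge3$. For small $r$ we get $I(z,2^{-n}r)\ge2\cdot4^{-n}I(z,r)$. For $\rho\in[r_n,r]$ we have $s_r\ge4^{-n}\eta_1$ on $F(z,\rho)$, so $I(z,\rho)\ge cI(z,r)$ by Lemma \ref{L:grow}. Iteration gives the lower bound with $p=2-1/n$. \qed

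The following form of the box argument does not use $({\rm E}_g)$ or connectedness.

\begin{lemma}\label{L:box}
Let $p\in(0,2)$ and $b>0$, let $V\subset U\subset B(z,3r)$ be open sets, and let $v$ be superharmonic in $U$. Suppose that
$$
\big|\{w\in U\cap B(y,\rho):v(w)\ge b(\rho/r)^p\}\big|\ge b\rho^d\qquad\hbox{for } y\in V,\ \rho\le r.
$$
Then $\E_x\tau_V\le C(d,p,b)\,r^2v(x)$ for $x\in V$.
\end{lemma}

\pf Take $r=1$, and let $E$ be the set in the hypothesis. Then $\P_y(W_{\rho^2}\in E)\ge2c_1$ for some $c_1=c_1(d,b)>0$. By superharmonicity, $\P_y(W_{\rho^2}\in E,\ \tau_U>\rho^2)\le v(y)/(b\rho^p)$. Consequently, for $y\in V$,
$$
v(y)\le c_1b\rho^p\quad\hbox{implies}\quad\P_y(\tau_U\le\rho^2)\ge c_1.
$$
Letting $\rho\to0$, we see that $v>0$ on $V$. For $k\ge0$ let $V_k:=\{y\in V:c_1b2^{-(k+1)p}<v(y)\le c_1b2^{-kp}\}$. Then
$$
c_1G_U\1_{V_k}\le G_U\big[\P_\cdot(\tau_U\le4^{-k})\big]=\E_\cdot[\tau_U\wedge4^{-k}]\le4^{-k}.
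$$
By the domination principle, $G_U\1_{V_k}\le C2^{-k(2-p)}v$ in $U$. By \eqref{dom}, $G_U\1_{\{v>c_1b\}}\le Cv$. Summing gives $\E_x\tau_V\le G_U\1_V(x)\le Cv(x)$. \qed

We can now remove the error term.

\begin{prop}\label{P:exact}
Let $z\in D$ and let $r$ be small.
\begin{description}
\item{\rm (i)} If $v$ is superharmonic in $D(z,3r)$, then $v(z)\ge cI(z,r)s_r(z)$.
\item{\rm (ii)} If $h\in\sH^0(z,4r)$, then $h\asymp(\inf_{F(z,r)}h)\,s_r$ on $D(z,\kappa r/8)$.
\item{\rm (iii)} $s_r(z)\ge c\,(\rho/r)^ps_\rho(z)$ for $\rho\le r$.
\end{description}
\end{prop}

\pf (i) Let $V=D(z,\kappa r/2)$. By \eqref{I},
\begin{equation}\label{Iy}
I(y,r)\asymp I(z,r)\qquad\hbox{for } y\in V.
\end{equation}
By Lemma \ref{L:exp}, $v\ge c(\rho/r)^pI(z,r)$ on $F(y,\rho)$ for $y\in V$ and $\rho\le r$. Lemma \ref{L:box} gives $I(z,r)\E_z\tau_V\le Cr^2v(z)$. Now use Lemma \ref{L:exit}(iv).

(ii) Define $I$ with $v=h$. The lower bound follows from (i) and \eqref{Iy}. For the upper bound, let $y\in V$, $\rho=(\kappa r/2-|y-z|)/2$, $H=\sup_{B(y,\rho)}h$ and $\eta=2^{-N-1}$. Suppose that $h(y)>\eta H$. By \eqref{mv}, the set $F:=\{w\in B(y,\kappa\rho):h(w)\ge h(y)/2\}$ fills a fraction at least $\eta/2$ of $B(y,\kappa\rho)$. On $F$ we have $\eta H/2\le h\le H\omega_{y,\rho}\le CHs_\rho$. So $F$ is $t$-fat at $(y,\rho)$ for a constant $t$. By \eqref{I}, Lemma \ref{L:exp} and \eqref{Iy},
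$$
h(y)\le CI(y,\rho)\le C(r/\rho)^NI(z,r).
$$
Thus Lemma \ref{L:abs} applies in $B(z,\kappa r/2)$, and $h\le CI(z,r)$ on $B(z,\kappa r/4)$. For $x\in D(z,\kappa r/8)$, \eqref{mv} and \eqref{om} then give $h(x)\le CI(z,r)\omega_{x,\kappa r/8}(x)\le CI(z,r)s_r(x)$.

(iii) Take $v=\E_\cdot\tau_{D(z,3r)}$. By Lemma \ref{L:exit}(iv), $I(z,r)\ge cr^2$ and $v(z)\le Cr^2s_r(z)$. By (i) and Lemma \ref{L:exp}, $v(z)\ge cI(z,\rho)s_\rho(z)\ge c\,r^2(\rho/r)^ps_\rho(z)$. \qed

\section{Boundary Harnack principle}

In this section $D$ is again an arbitrary open set. We first show that under (E) the jumps do not change the order of the mean exit time. If (E) holds, then by Lemma \ref{L:centre} with $g=0$ it holds for all centers $z\in\R^d$. In the next two propositions $C,R,\kappa$ are the constants of this form of (E), and all other constants may depend on $d,\alpha,C,\kappa$.

\begin{prop}\label{P:tors}
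Assume {\rm (E)}. There is $\eps_1\in(0,\eps_0]$ such that $s^a_r\asymp s_r$ on $D$ whenever $r\le R$ and $\eps(r)\le\eps_1$.
\end{prop}

\pf By Lemma \ref{L:coup}, only the upper bound needs proof. Take $r=1$ and write $\tau=\tau_D$. Let $Gf(x):=\E_x\int_0^\tau e^{-t}f(W_t)\,dt$ and $s:=G1\asymp s_1$. We proceed in three steps.

\medskip\noindent{\it Step 1: A Carleson type bound.} For $y\in D$ and $\rho\le1/2$ put $\bar s_\rho(y):=\sup_{B(y,\kappa\rho)}s$. We claim that
\begin{equation}\label{carl}
\bar s_\rho(y)\,s_\rho(y)\le Cs(y).
\end{equation}
The function $v:=\E_\cdot\tau_{D(y,1)}$ is comparable to $s$ on $B(y,1/2)$, and $h:=v-\E_\cdot\tau_{D(y,\rho)}$ belongs to $\sH^0(y,\rho)$. By (E), for $x\in D(y,\kappa\rho)$,
$$
v(x)s_\rho(y)\le C\rho^2s_\rho(y)+Ch(y)\le Cs_1(y)+Cv(y).
$$
This proves \eqref{carl}.

\medskip\noindent{\it Step 2: Jumps of the subordinator over $\tau$.} For $f\ge0$ define
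$$
\sK_\ell f:=G\big[\E_\cdot[f(W_\ell);\tau\le\ell]\big],\qquad\sK f:=\int_0^\infty\sK_\ell f\ \Pi(d\ell).
$$
We claim that
\begin{equation}\label{K}
\sK1\le C\eps\qquad\hbox{and}\qquad\sK s\le C\eps s.
\end{equation}
The first bound holds because $\sK_\ell1\le\E_\cdot[\tau\wedge\ell]$ and $\sK_\ell1\le1$.

Let $\gamma=(2-\alpha)/4$, and consider $\ell$ so small that $\rho:=\ell^{(1-\gamma)/2}\le1/2$. Since $\P(|W_\ell-W_0|\ge\kappa\rho)\le C\ell$ and $s\le1$,
$$
\E_y[s(W_\ell);\tau\le\ell]\le\bar s_\rho(y)\P_y(\tau\le\ell)+C\ell\le\sum_{0\le k\le\log_2(1/\ell)}f_k(y)+C\ell.
$$
Here $f_k:=2^{-k}\1_{A_k}\P_\cdot(\tau\le\ell)$ and $A_k:=\{y\in D:2^{-k-1}<\bar s_\rho(y)\le2^{-k}\}$. For $y\in A_k$, the inequality $\ell\le\rho^2$ and \eqref{carl} give
$$
Gf_k(y)\le2^{-k}\E_y[\tau\wedge\ell]\le2\bar s_\rho(y)\rho^2s_\rho(y)\le C\rho^2s(y).
$$
By the domination principle for the kernel $G$, we have $Gf_k\le C\rho^2s$ everywhere. Hence $\sK_\ell s\le C\ell^{1-\gamma}\log(2/\ell)\,s$ for these $\ell$. For all other $\ell$ we use $\sK_\ell s\le G1=s$. Since $\gamma+\alpha/2<1$, integration against $\Pi$ proves \eqref{K}.

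\medskip\noindent{\it Step 3: A renewal inequality.} Let $w(x):=\E_x\int_0^{\tau^a_D}e^{-T_t}dt\le1$ and $S=S(\tau)$. Recall that $S\le\tau^a_D$, with equality if $T_S=\tau$. By the strong Markov property,
$$
w(x)=\E_x\int_0^\tau e^{-t}\psi(t)\,dt+\E_x\big[e^{-T_S}w(X^a_S);\,\tau<T_S<\infty\big].
$$
The first term is at most $s(x)$. Conditioning on $W$ and using the compensation formula for $T$, we see that the second term equals
$$
\int_0^\infty\Pi(d\ell)\ \E_x\int_0^\tau\psi(t)e^{-t-\ell}\,w(W_{t+\ell})\1_{\{\tau<t+\ell\}}\,dt.
$$
By the Markov property of $W$, this is at most $\sK w(x)$. So $w\le s+\sK w$. Choose $\eps_1$ so that $C\eps_1\le1/2$ in \eqref{K}. Then $w\le\sum_{k<n}\sK^ks+\sK^n1\le2s+2^{-n}$ for all $n$, and so $w\le2s$.

Finally let $\sigma=\tau^a_{D(x,1)}$ and $\zeta=S(\xi)$, where $\xi$ is an independent standard exponential variable. Then
$$
\E_x[\zeta\wedge\sigma]=\E_x\int_0^\sigma e^{-T_t}dt\le w(x),\qquad\P_x(\zeta\le\sigma)=\E_x[1-e^{-T_\sigma}]=(1+\eps)\E_x[\zeta\wedge\sigma].
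$$
By Lemma \ref{L:exit}(iii) and (iv), $s^a_1(x)\le Cw(x)\le Cs_1(x)$. \qed

\begin{prop}\label{P:fact}
Assume {\rm (E)}. Let $Q\in\partial D$, $r\le R$, $0\le\eps(r)\le\eps_1$ and $u\in\sH^a(Q,r)$. Then
$$
u\asymp\Big(\sup_{B(Q,\kappa r/2)}u+\eps J_{Q,r}(u)\Big)s_r\qquad\hbox{on } D(Q,\kappa r/4).
$$
\end{prop}

\pf Take $r=1$ and $J=J_{Q,1}(u)$. The upper bound at $x$ follows from Lemma \ref{L:harm}(ii), applied in $B(x,\kappa/4)$, and Proposition \ref{P:tors}. By Lemmas \ref{L:harm}(iii) and \ref{L:coup},
\begin{equation}\label{jump}
\eps Js_1\le Cu\quad\hbox{on } D(Q,1/2).
\end{equation}
Let $V=D(Q,1/2)$ and $f=u\1_{B(Q,3/4)}$. By Lemma \ref{L:harm}(i), $f\le CJ$. Put $h:=\E_\cdot f(W_{\tau_V})\in\sH^0(Q,1/2)$. By the L\'evy system formula, $0\le u-\E_\cdot f(X^a_{\tau^a_V})\le C\eps J$ on $V$. With \eqref{coup2}, this gives
\begin{equation}\label{uh}
|u-h|\le C\eps J\quad\hbox{on } V.
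\end{equation}
Note that $f(W_{\tau_V})=0$ unless $W_{\tau_V}\in D$, and that $\tau_V^{1-\alpha/2}\le1+\tau_V$. So \eqref{coup1} and Lemma \ref{L:exit} give, for $x\in D(Q,1/4)$,
$$
u(x)\ge h(x)-C\eps J\big(\P_x(W_{\tau_V}\in D)+\E_x\tau_V\big)\ge h(x)-C\eps Js_1(x).
$$
By \eqref{jump}, it follows that $h\le Cu$ on $D(Q,1/4)$. For $x\in D(Q,\kappa/2)$, condition (E) gives $s_1(x)\sup_{B(Q,\kappa/2)}h\le Ch(x)$. Combining these facts with \eqref{uh} and \eqref{jump}, we obtain
$$
s_1(x)\Big(\sup_{B(Q,\kappa/2)}u+\eps J\Big)\le s_1(x)\Big(\sup_{B(Q,\kappa/2)}h+C\eps J\Big)\le Cu(x).
$$
\qed

\noindent{\bf Proof of Theorem \ref{T:main}.} Assume (iii), and let $r\le R$. If $\eps(r)\le\eps_1$, then \eqref{bhp} and \eqref{rate} follow from Proposition \ref{P:fact}. If $\eps(r)>\eps_1$, then \eqref{bhp} follows from Theorem \ref{T:univ}. This proves (ii). It also proves the last assertion, once we decrease $R$ so that $M^\alpha R^{2-\alpha}\le\eps_1$. Clearly (ii) implies (i).

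It remains to show that (i) implies (iii). Fix $a>0$ for which \eqref{bhp} holds with constants $C,R,\kappa_0$. We may assume that $\eps(R)\le1$.

\medskip\noindent{\it Step 1: The approximate condition.} Let $Q\in\partial D$, $r\le R$ and $U=D(Q,r)$. As in \cite{CW1}, we test \eqref{bhp} with $v:=\P_\cdot(|X^a_{\tau^a_U}-Q|>2r)\in\sH^a(Q,r)$. By the L\'evy system formula, $v\asymp a^\alpha r^{-\alpha}\E_\cdot\tau^a_U$ on $U$. Hence for $u\in\sH^a(Q,r)$,
\begin{equation}\label{uE}
u(x)\,\E_y\tau^a_U\le C\,u(y)\,\E_x\tau^a_U\qquad\hbox{for } x,y\in D(Q,\kappa_0r).
\end{equation}
Given $h\in\sH^0(Q,r)$ with $h\le1$, take $u:=\E_\cdot h(X^a_{\tau^a_U})$. By \eqref{coup2},
$$
h(x)\,\E_y\tau_U\le C\,h(y)\,\E_x\tau_U+C\eps(r)r^2.
$$
By Lemmas \ref{L:exit}(iv) and \ref{L:centre}, every component $D'$ of $D$ satisfies $({\rm E}_g)$ with $g=C\eps$ and $\kappa=\kappa_0/8$. So the results of Section 3 hold in $D'$ for radii at most $c_*L(D')$, where $L(D'):=R_*\wedge\diam D'$. The numbers $c_*$ and $R_*$ from \eqref{small} do not depend on $D'$.

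\medskip\noindent{\it Step 2: The components are separated.} We claim that, after decreasing $R_*$,
\begin{equation}\label{sep}
\dist(D',D\setminus D')\ge c_1L(D'),\qquad\hbox{where } c_1:=c_*\kappa_0/4.
\end{equation}
Suppose that $y\in D\setminus D'$ and $\lambda:=\dist(y,D')<c_1L(D')$. Then $\lambda>0$. Choose $Q\in\partial D'\subset\partial D$ with $|y-Q|=\lambda$, and put $r=2\lambda/\kappa_0$, so that $2r\le c_*L(D')$. With $U=D(Q,r)$, let
$$
h:=\P_\cdot(W_{\tau_U}\in D'),\qquad u:=\P_\cdot(X^a_{\tau^a_U}\in D')\in\sH^a(Q,r).
$$
By \eqref{coup2}, $|u-h|\le C\eps(r)$. Apply Lemma \ref{L:nondeg} to $D'$, with radius $2r$, at a point of $D'\cap B(Q,\kappa r)$. It gives $\sup_{D(Q,\kappa_0r)}h\ge\eta_0$. If $R_*$ is small, then $u\ge\eta_0/2$ at some point of $D(Q,\kappa_0r)$. So \eqref{uE} and Lemma \ref{L:exit}(iv) yield
$$
u(y)\ge c\,s^a_r(y).
$$
On the other hand, the ball $B(y,\lambda)\subset B(Q,r)$ misses $D'$. So $h=0$ and $u\le C\eps(r)$ on this ball. Since $u\le1$ everywhere, Lemma \ref{L:harm}(ii) gives
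$$
u(y)\le C\eps(r)\,s^a_\lambda(y)\le C\eps(R_*)\,s^a_r(y).
$$
As $s^a_r(y)>0$, the last two displays are incompatible when $R_*$ is small. This proves \eqref{sep}.

\medskip\noindent{\it Step 3: Conclusion.} Let $Q\in\partial D$, $r\le R_*$ and $h\in\sH^0(Q,r)$. Put $\rho=c_*r/16$ and $\theta=\min\{c_1/8,\,\kappa c_*/256\}$. We verify the inequality in (E) on $D(Q,\theta r)$. It is trivial if $h$ vanishes there, so suppose that $h(z)>0$ for some $z\in D(Q,\theta r)$. The component $D'$ of $z$ is not contained in $B(Q,r)$, since otherwise $h$ would vanish on it. Hence $L(D')\ge r/2$. By \eqref{sep},
$$
D(Q,\theta r)\subset D'\cap B(z,\kappa\rho/8).
$$
The function $h\1_{D'}$ belongs to the class $\sH^0(z,4\rho)$ of $D'$. By Proposition \ref{P:exact}(ii), $h$ is comparable to a constant multiple of $s_\rho\asymp s_r$ on $D(Q,\theta r)$. Thus (E) holds. \qed

\noindent{\bf Proof of Theorem \ref{T:conn}.} Write $\pi_r(x):=\P_x(\tau_D>r^2)\le s_r(x)$.

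Assume (E). It clearly implies the BHP for $W$. By Lemma \ref{L:centre}, Proposition \ref{P:exact}(iii) holds in all components, and in a common range of radii because their diameters are bounded below. For $\theta\in(0,1)$ we get
$$
s_r\le\theta^2s_{\theta r}+\pi_{\theta r}\le C\theta^{2-p}s_r+\pi_{\theta r}.
$$
Fixing a small $\theta$, we find that $\pi_{\theta r}\ge s_r/2\ge\theta^2s_{\theta r}/2$. So $\pi_r\asymp s_r$ for small $r$, and Proposition \ref{P:exact}(iii) becomes \eqref{S} with $\beta=p/2$.

Conversely, assume \eqref{S} and the BHP for $W$. Integrating \eqref{S} in $t_1$ gives $s_r\le C\pi_r$. Let $x\in D(Q,r)$ and $K>1$, with $K^2r^2\le t_0$. By \eqref{S}, the Markov property at time $r^2$ and Lemma \ref{L:exit}(i),
$$
cK^{-2\beta}\pi_r(x)\le\pi_{Kr}(x)\le\omega_{Q,r}(x)+\P_x(\tau_{D(Q,r)}>K^2r^2)\le\omega_{Q,r}(x)+Ce^{-cK^2}\pi_r(x).
$$
Fixing a large $K$, we get $\omega_{Q,r}\ge c\,s_r$ on $D(Q,r)$. The reverse inequality holds on $D(Q,r/2)$ by Lemma \ref{L:exit}. So the BHP for $W$, with $v=\omega_{Q,r}$, gives (E). \qed

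\noindent{\bf Proof of Corollary \ref{C:lip}.} We use the following classical facts about Lipschitz open sets \cite{An,Da,Wu,JK}. The components have diameters bounded below, Harnack chains exist, and $W$ satisfies the BHP. Moreover, the Carleson estimate holds: $h\le Ch(A_r(Q))$ on $D(Q,r)$ for $h\in\sH^0(Q,Kr)$ and small $r$.

(i) By Theorem \ref{T:main}, we must show that (E) is equivalent to $({\rm G}_p)$ for some $p<2$. Assume (E) and take $K\ge1/\kappa$. By (E) and Proposition \ref{P:exact}(iii),
$$
h(A_\rho(Q))\ge c\,h(A_r(Q))\,s_r(A_\rho(Q))\ge c\,(\rho/r)^ph(A_r(Q))\,s_\rho(A_\rho(Q)).
$$
Since $s_\rho(A_\rho(Q))\ge c$, this is $({\rm G}_p)$.

Conversely, assume $({\rm G}_p)$ with $p\in(0,2)$. Let $K'$ be a large multiple of $K$, and put $v:=\omega_{Q,K'r}/\omega_{Q,K'r}(A_r(Q))$. Let $y\in V:=D(Q,r)$ and $\rho\le r$. Let $Q'$ be a boundary point nearest to $y$, and put $\rho'=\rho\vee\delta_D(y)\le r$. By Harnack chains, $D(y,\rho)$ contains a ball of radius $c\rho$ on which
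$$
v\asymp v(A_{\rho'}(Q'))\ge c\,(\rho/r)^pv(A_r(Q'))\ge c\,(\rho/r)^p.
$$
Lemma \ref{L:box} with $U=D(Q,3r)$ and Lemma \ref{L:exit}(iv) give $s_r\le Cv$ on $D(Q,r/2)$. On the same set, the Carleson estimate gives $v\le C\omega_{Q,r}\le Cs_r$. So $v\asymp s_r$ there, and (E) follows from the classical BHP.

(ii) Let $h$ be the classical Green function of $D$ with the same pole as $\mu$. For small $r$ we have $\mu(B(Q,r))\asymp r^{d-2}h(A_r(Q))$ by \cite[Lemma 4.8]{JK}, and for the remaining $r$ we have $\mu(B(Q,r))\asymp1$. So $({\rm G}_p)$ is the stated inequality with $\nu=d-2+p$.

(iii) If the linear estimate holds for some $a>0$, it implies the BHP for $X^a$. If it holds for $a=0$, it implies $({\rm G}_1)$. In both cases (E) holds. Apply the linear estimate and \eqref{rate} to $u=\P_\cdot(X^a_{\tau^a_{D(Q,r)}}\in D)$, which is positive on $D(Q,r/2)$. This gives $s_r(x)/s_r(y)\asymp\delta_D(x)/\delta_D(y)$ on $D(Q,\kappa r)$ for some $\kappa>0$. Now \eqref{rate} yields the linear estimate for all $a\in[0,M]$. In $C^{1,{\rm Dini}}$ open sets the linear estimate for $a=0$ is classical; see \cite{Wi,AN}. \qed

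\end{document}
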